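# Stable vector bundles on surfaces with arbitrary polarization

Claude

*Autonomous unpublished manuscript*

ABSTRACT. On any algebraic surface, we determine the least second Chern class of a stable bundle of given rank and determinant, up to an error independent of the polarization. Beyond Bogomolov's inequality, the only unbounded obstruction comes from the rulings of the surface. When $p_g>0$, we show moreover that a very general bundle with large second Chern class is stable for all polarizations at once.

## 1. Introduction

Let $X$ be a smooth complex projective surface with an ample divisor $L$, and write $\mathcal M_L(r;c_1,c_2)$ for the moduli space of $L$-slope-stable bundles of rank $r$, determinant $\mathcal O_X(c_1)$ and second Chern class $c_2$. Put
$$\mu=\frac{c_1}{r},\qquad \Delta=\frac{2rc_2-(r-1)c_1^2}{2r^2}.$$
By Bogomolov's inequality, this space is empty when $\Delta<0$. After work of Maruyama, Taubes and Gieseker, it was shown by Hirschowitz and Laszlo [5] and by Li and Qin [8] to be nonempty once $c_2$ exceeds a constant depending on $X$, $r$, $c_1$ and $L$. For $c_1=0$, Artamkin [1] has a bound not involving $L$. Li and Qin observed that no such bound exists in general: a ruling with fiber $f$ prevents it whenever $r\nmid c_1\cdot f$ ([8], Remark 2.13 and Theorem 3.1). The dependence on $L$ is understood on special surfaces, such as $\mathbf P^2$ [3], Hirzebruch surfaces [2], certain other ruled surfaces [14], and K3 and abelian surfaces [15].

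In the first part of this paper, we determine this dependence on every surface. For a ruling of $X$ with fiber $f$, let $\theta$ be the fractional part of $\mu\cdot f$, and define
$$\tau_f(L,\mu)=\frac{\theta(1-\theta)}{2}\cdot\frac{L^2}{(L\cdot f)^2},\qquad \tau(L,\mu)=\sup_f\tau_f(L,\mu).\tag{1.1}$$
A rational surface may have infinitely many rulings. If $X$ has none, we put $\tau=0$.

**Theorem 1.2.** *There are constants $C$, depending only on $X$, and $C_r$, depending only on $X$ and $r$, such that the following hold for all $r\ge2$, $c_1$, $c_2$ and all ample $L$.*

(i) *If $\Delta<\tau(L,\mu)$, no torsion-free sheaf with these invariants is $L$-semistable.*

(ii) *If $\Delta\ge\tau(L,\mu)+C$, some torsion-free sheaf with these invariants is $L$-semistable.*

(iii) *If $\Delta\ge\tau(L,\mu)+C_r$, then $\mathcal M_L(r;c_1,c_2)$ is nonempty.*

If $\theta\ne0$, then $\tau_f(L+tf,\mu)\to\infty$ as $t\to\infty$. Hence the obstruction found by Li and Qin is the only one.

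**Corollary 1.3.** *Fix $r\ge 2$ and $c_1$. There is a constant $\alpha$ such that $\mathcal M_L(r;c_1,c_2)\neq\emptyset$ for all $c_2\ge\alpha$ and all ample $L$ if and only if $r$ divides $c_1\cdot f$ for every ruling of $X$. In particular, such a constant always exists when $X$ is not ruled.*

Theorem 1.2 is proved in sections 2 to 5. The usual way to compare two polarizations is to show that the sheaves destabilized on a wall have few moduli ([10], [7, §4.C]). The constants in that argument depend on the two polarizations. We allow a wall to destabilize an entire moduli space, and build new sheaves by reversing the destabilizing extensions. This operation is familiar from the theory of wall-crossing [9, 14]. Our main point is that, above a fixed value of $\Delta$, it always succeeds when the polarization moves *away from* $K_X$. We therefore run the minimal model program with scaling of $L$, and carry a semistable sheaf backwards along it. The special role of the direction $K_X$ also appears in Yamada's work on flips of moduli spaces [13]. To pass from sheaves to bundles, we adapt Artamkin's smoothing method to a situation where the obstruction space is not uniformly bounded.

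One may ask further whether a single component of the moduli space serves for all $L$. This is the existence problem for "trivial polarizations". It grew out of Qin's paper [10], and Yamada [12] studied it in rank two on surfaces with $p_g>0$. In section 6, we settle it in every rank on these surfaces.

**Theorem 1.4.** *Assume that $p_g>0$, and fix an ample divisor $H$ and $r\ge2$. If $\Delta$ exceeds a constant depending only on $X$, $H$ and $r$, then a very general bundle $V$ in $\mathcal M_H(r;c_1,c_2)$ is $L$-stable for every ample $L$, and $h^2(X,\mathrm{ad}(V))=0$. Thus every $\mathcal M_L(r;c_1,c_2)$ has a generically smooth component birational to $\mathcal M_H(r;c_1,c_2)$.*

**Notations and conventions**

We write $K=K_X$ and $\chi=\chi(\mathcal O_X)$, and $\rho$ is the Picard number. Classes lie in $\mathrm{Num}(X)\otimes\mathbf R$, and a *polarization* is a rational ample class. We fix a very ample divisor $H$.

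A sheaf of *type* $(r,c_1,c_2)$ is a torsion-free sheaf of rank $r\geq 1$ with determinant $\mathcal O_X(c_1)$ and second Chern class $c_2$. Its invariants $\mu(V)$ and $\Delta(V)$ are defined as above. For a nef class $P$, we call $V$ *$P$-semistable* if $\mu(U)\cdot P\le\mu(V)\cdot P$ for all nonzero $U\subset V$. Passing to a subsheaf of colength $k$ preserves semistability and adds $k$ to $c_2$. So existence for one value of $c_2$ implies existence of semistable sheaves for all larger values.

## 2. Semistable sheaves under a change of polarization

### 2.1. Preliminaries

Suppose that $V$ has a filtration with torsion-free factors $G_i$, and put $w_i=\mathrm{rank}(G_i)/\mathrm{rank}(V)$. Then
$$\Delta(V)=\sum w_i\Delta(G_i)-\frac12\sum w_i\big(\mu(G_i)-\mu(V)\big)^2.\tag{2.1}$$
For $d=\mu(F)-\mu(E)$, the Riemann–Roch formula reads
$$\frac{\chi(E,F)}{\mathrm{rank}(E)\,\mathrm{rank}(F)}=\chi+\frac{d^2-K\cdot d}{2}-\Delta(E)-\Delta(F).\tag{2.2}$$
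If $\Delta(V)<0$, Bogomolov's theorem [7, 7.3.3] gives a subsheaf $U$ with $\mu(U)-\mu(V)$ in the open positive cone. Hence $\Delta(V)\ge0$ whenever $V$ is semistable for some nonzero nef class.

**Lemma 2.3.** *Fix a torsion-free sheaf $V$, a compact set of ample classes and a number $a$. The subsheaves $U\subset V$ with $\mu(U)\cdot M\ge a$ for some $M$ in this set have only finitely many classes $\mu(U)$.*

*Proof.* Embed $V$ in $\mathcal O_X(A)^{\oplus N}$. If $U$ has rank $s$, then $sA-c_1(U)$ is effective or zero. There are finitely many effective classes of bounded degree. ∎

### 2.2. Reversing an extension

Let $P$ be a nef class, possibly zero, and let $u$ be a rational class. Assume that $P$ or $u$ is ample. We define *$(P,u)$-semistability* by ordering the pairs $(\mu\cdot P,\mu\cdot u)$ lexicographically. By Lemma 2.3, a $P$-semistable sheaf has a Harder–Narasimhan filtration for this order. Its factors $G_1,\dots,G_m$ have equal $P$-slopes and strictly decreasing $u$-slopes. They satisfy $\Delta(G_i)\geq 0$, and so do their double duals. We call $(\mu(G_1)-\mu(G_m))\cdot u$ the *width* of the sheaf.

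**Proposition 2.4.** *Let $0<b\le\infty$ and $n\ge0$. Assume that*
$$d^2\le n\quad\text{and}\quad d^2-2K\cdot d\le n$$
*for all $d$ in $\Omega=\{d\mid d\cdot P=0,\ -b\le d\cdot u<0\}$. Suppose that there is a $P$-semistable sheaf of type $(r,c_1,c_2)$ and width at most $b$, and that $\Delta>2\chi+n$. Then there is a $(P,u)$-semistable sheaf of the same type.*

*Proof.* Among the $P$-semistable sheaves of this type and of width at most $b$, choose one for which $\mu(G_1)\cdot u$ is least and, subject to this, $\mathrm{rank}(G_1)$ is least. This is possible because the numbers $\mu(G_1)\cdot u$ lie in a discrete set bounded below by $\mu\cdot u$. Assume that $m\ge2$.

Put $F_j=G_j^{**}$ for $j\ge2$. Choose $F_1\subset G_1$ of finite colength so that $\bigoplus F_i$ has type $(r,c_1,c_2)$. For $j\geq 2$, put
$$d_j=\mu(F_j)-\mu(F_1)\in\Omega,\qquad y_j=\Delta(F_1)+\Delta(F_j)-\tfrac12d_j^2.$$
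Let $s=1-w_1$, and let $\langle\ \rangle$ be the average over $j\ge2$ with weights $w_j/s$. Since $\Omega$ is convex, $\langle d_j\rangle^2\le n$. By (2.1),
$$\begin{aligned}\Delta&=w_1\Delta(F_1)+s\langle\Delta(F_j)\rangle-\tfrac s2\langle d_j^2\rangle+\tfrac{s^2}2\langle d_j\rangle^2\\
&\le\Delta(F_1)+\langle\Delta(F_j)\rangle+\tfrac s2\langle n-d_j^2\rangle\ \le\ \langle y_j\rangle+\tfrac n2.\end{aligned}$$
Fix $j$ with $y_j\ge\Delta-n/2$. As we also have $y_j\ge-d_j^2/2$,
$$y_j+\tfrac12K\cdot d_j\ \ge\ \tfrac12y_j-\tfrac14(d_j^2-2K\cdot d_j)\ \ge\ \tfrac12(\Delta-n)\ >\ \chi.$$
By (2.2), $\chi(F_1,F_j)<0$. So there is a nonsplit extension
$$0\to F_j\to E\to F_1\to0.\tag{2.5}$$

Consider $V'=E\oplus\bigoplus_{i\ne1,j}F_i$. It is $P$-semistable of the given type. Its Harder–Narasimhan slopes lie between those of $F_m$ and $F_1$, so its width is at most $b$. Let $U$ be the first term of its filtration. By minimality, $U$ has the same $u$-slope as $F_1$ and at least the same rank.

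All nonzero subsheaves of $\bigoplus_{i\ge2}F_i$ have smaller slope than $U$. Hence $U\to F_1$ is injective, since otherwise its image would destabilize $F_1$. The cokernel is torsion and has degree zero against both $P$ and $u$, so it has finite length. As $F_j$ is locally free, $\mathrm{Ext}^1(F_1/U,F_j)=0$. Therefore (2.5) remains nonsplit after pulling back to $U$. But the projection $U\to E$ splits it, a contradiction. ∎

### 2.3. Moving along a segment

**Lemma 2.6.** *Fix a type and a segment $[A,B]$ in the ample cone. The segment can be cut into finitely many closed pieces so that a sheaf of this type which is semistable at an interior point of a piece is semistable on the whole piece.*

*Proof.* Consider the classes $\xi=\mu(U)-\mu(V)$, where $V$ has the given type and is semistable for some $M\in[A,B]$, and $U$ is saturated with $\xi\cdot M=0$. By (2.1) and the Hodge index theorem, $0\le-\xi^2\le2r\Delta$. These classes are thus bounded, and they lie in a lattice, so they are finite in number. Cut the segment at each point where one of them vanishes without vanishing identically.

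For a given $V$, the points of the segment where it is semistable form a closed interval. By Lemma 2.3, each end point of this interval is $A$, $B$ or one of the cuts. ∎

**Proposition 2.7.** *Let $A$ and $B$ be polarizations. Assume that for every $M\in[A,B]$ we can write*
$$K=\lambda(A-B)+aM+\kappa\quad\text{with}\quad\lambda\ge0,\quad a\in\mathbf R,\quad\kappa\cdot M=0,\quad\kappa^2\ge-n.\tag{2.8}$$
*If $\Delta>2\chi+n$ and there is an $A$-semistable sheaf of type $(r,c_1,c_2)$, then there is a $B$-semistable sheaf of this type.*

*Proof.* Put $u=B-A$. If $d\cdot M=0$ and $d\cdot u<0$, then $d^2\le0$ and $K\cdot d\ge\kappa\cdot d$. Hence
$$d^2-2K\cdot d\le(d-\kappa)^2-\kappa^2\le n.\tag{2.9}$$
Suppose that a semistable sheaf exists at the initial point $M$ of a piece in Lemma 2.6. Proposition 2.4 with $b=\infty$ gives an $(M,u)$-semistable sheaf. By Lemma 2.3, it is $(M+\epsilon u)$-semistable for small $\epsilon>0$, and so it is semistable on the whole piece. After finitely many steps we reach $B$. ∎

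*Remark 2.10.* If $K$ is ample, then (2.8) holds for $A=K$ and any $B$, with $\kappa=0$. Thus, for $\Delta>2\chi$, the existence of a $K$-semistable sheaf implies that of an $L$-semistable sheaf of the same type for every $L$.

Now fix a number $c\ge4$ with $c^2\ge K^2+\rho$, so large that $H$ lies in the cone
$$\mathcal R=\big\{M\text{ ample}\ \big|\ |K\cdot M|<c\sqrt{M^2}\big\}.$$
This cone is open. It is convex because $\sqrt{M^2}$ is a concave function of $M$.

**Corollary 2.11.** *There is a constant $C_0$ such that, for every type with $\Delta\ge C_0$ and every polarization $L\in\mathcal R$, there is an $L$-semistable sheaf of that type.*

*Proof.* Fix a basis of $\mathrm{Num}(X)$. Write $c_1=D_1+\dots+D_r$ in $\mathrm{Pic}(X)$, where the coordinates of each $D_i$ are obtained by rounding those of $\mu$ up or down. The classes $D_i-\mu$ lie in a fixed bounded set. So the discriminant of $\bigoplus\mathcal O_X(D_i)$ is bounded independently of $r$ and $c_1$, and its width for $(P,u)=(0,H)$ is at most a constant $b$. By the Hodge index theorem, $d^2$ and $d^2-2K\cdot d$ are bounded above on the set $-b\le d\cdot H<0$. Proposition 2.4 now settles the case $L=H$.

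On the segment $[H,L]\subset\mathcal R$, take $\lambda=0$ in (2.8). Then $\kappa^2=K^2-(K\cdot M)^2/M^2\ge K^2-c^2$, and Proposition 2.7 applies. ∎

## 3. Semistable sheaves near a ruling

In this section, $f$ is the fiber of a ruling of $X$, and we rescale polarizations so that $L\cdot f=1$. The surface is obtained from a geometrically ruled surface by $\nu=\rho-2$ blowups. Let $e_1,\dots,e_\nu$ be the total transforms of the exceptional curves. Then $e_i\cdot e_j=-\delta_{ij}$, $K\cdot e_i=-1$ and $K^2+\nu\le8$. The classes $f,e_1,\dots,e_\nu$ form a basis of the lattice $f^\perp$. Both $e_i$ and $f-e_i$ are effective.

For a class $\xi$, let $\xi_\perp$ be its projection to the negative definite space $\langle L,f\rangle^\perp$. Then
$$\xi^2=2(\xi\cdot f)(\xi\cdot L)-(\xi\cdot f)^2L^2+\xi_\perp^2.\tag{3.1}$$

We begin with a quantitative form of Theorem 3.1 in [8]; compare [14] for geometrically ruled surfaces.

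**Proposition 3.2.** *If $V$ is $L$-semistable, then $\Delta(V)\ge\tau_f(L,\mu(V))$.*

*Proof.* Extend the Harder–Narasimhan filtration of $V$ on the generic fiber to a filtration by saturated subsheaves. Its factors $G_i$ are $f$-semistable, so $\Delta(G_i)\ge0$. The numbers $\mu(G_i)\cdot f$ are decreasing integers. Put $\xi_i=\mu(G_i)-\mu(V)$.

The partial sums of $\sum w_i(\xi_i\cdot L)$ are nonpositive, and the full sum is zero. Summation by parts gives $\sum w_i(\xi_i\cdot L)(\xi_i\cdot f)\le0$. By (2.1) and (3.1),
$$2\Delta(V)\ge-\sum w_i\xi_i^2\ge L^2\sum w_i(\xi_i\cdot f)^2.$$
The last sum is the variance of a distribution on the integers whose mean has fractional part $\theta$. It is therefore at least $\theta(1-\theta)$. ∎

**Lemma 3.3.** *Let $M$ be ample with $M\cdot f=1$ and $M^2\ge2$. Then $K=\lambda f-2M+\kappa$, where $\lambda\ge0$, $\kappa\in\langle M,f\rangle^\perp$ and $\kappa^2\ge-\nu$.*

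*Proof.* Since $(K+2M)\cdot f=0$, we can write $K+2M=\lambda f+\kappa$ with $\kappa\in\langle M,f\rangle^\perp$ and $\lambda=(K+2M)\cdot M$. As $0\le M\cdot e_i\le1$,
$$\kappa^2=(K+2M)^2=-\sum(2M\cdot e_i-1)^2\ge-\nu.$$
Hence $4\lambda=\kappa^2-K^2+4M^2\ge4M^2-8\ge0$. ∎

**Proposition 3.4.** *Assume that $L^2\ge2(L\cdot f)^2$. For every type with $\Delta\ge\tau_f(L,\mu)+2\rho$, there is an $L$-semistable sheaf. If $\theta=0$, it suffices that $\Delta>\rho$.*

*Proof.* Case (a): $\theta=0$. Since $\chi\le1$, we have $\Delta>2\chi+\nu$. Complete $f,e_1,\dots,e_\nu$ to a basis of $\mathrm{Num}(X)$, and write $c_1=\sum D_i$ by rounding as in Corollary 2.11. All $D_i$ have the same degree on $f$. So $\bigoplus\mathcal O_X(D_i)$ is $f$-semistable, and its discriminant is at most $\nu/2$.

Let $d\cdot f=0$ and $d\cdot L<0$. Lemma 3.3 with $M=L$ gives $K\cdot d\ge\kappa\cdot d$. As $f^\perp$ is negative semidefinite, (2.9) holds with $n=\nu$. By Proposition 2.4, there is an $(f,L)$-semistable sheaf of the given type. The $L$-slopes of its subsheaves are bounded above, and their $f$-slopes are discrete. So it is $(L+tf)$-semistable for $t\gg0$. By Lemma 3.3, we may apply Proposition 2.7 with $A=L+tf$, $B=L$ and $n=\nu$.

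Case (b): $\theta\ne0$. Put $r'=\theta r$ and $r''=r-r'$, and let $k$ be the integer part of $\mu\cdot f$. Write $c_1=c'+c''$ with $c'\cdot f=r'(k+1)$ and $c''\cdot f=r''k$. The class $d=c''/r''-c'/r'$ has $d\cdot f=-1$.

Adding an integral class $D\in f^\perp$ to $c'$ changes $d$ by $-hD$, where $h=1/r'+1/r''\le2$. Using first the $e_i$ and then $f$, we can arrange that
$$|(d+L)\cdot e_i|\le1\ \text{ for all } i,\qquad0\le d\cdot L\le2.$$
Then $d_\perp^2\geq-\nu$, and (3.1) gives $-d^2\le L^2+4+\nu$.

The polarization $L'=L+(d\cdot L)f$ is orthogonal to $d$. By case (a), there are $L'$-semistable sheaves $V'$ and $V''$ of ranks $r'$ and $r''$, with determinants $c'$ and $c''$, and with discriminants at most $\rho+1$. Their direct sum is $L'$-semistable, and by (2.1),
$$\Delta(V'\oplus V'')\le\rho+1+\tfrac12\theta(1-\theta)(L^2+4+\nu)\le\tau_f(L,\mu)+2\rho.$$
So there is an $L'$-semistable sheaf of the given type. We conclude by Lemma 3.3 and Proposition 2.7, with $A=L'$ and $B=L$. ∎

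## 4. Semistable sheaves for an arbitrary polarization

We recall the minimal model program with scaling of a polarization $L$; see [6] for the cone and contraction theorems. Start with $X_0=X$ and $t_0=0$. Given a birational morphism $\pi_i:X\to X_i$ onto a smooth surface, let $K_i=K_{X_i}$ and $L_i=\pi_{i*}L$. The class $L_i$ is ample. Put
$$t_{i+1}=\sup\{t\mid L_i+tK_i\text{ is nef}\}\ge t_i.$$
If $t_{i+1}=\infty$, then $K_i$ is nef and we stop. Otherwise $t_{i+1}$ is rational, and $L_i+t_{i+1}K_i$ vanishes on a $K_i$-negative extremal ray. If this ray is spanned by a $(-1)$-curve, we contract the curve to get $X_{i+1}$. If not, we stop; then either $X_i=\mathbf P^2$, or the ray is spanned by the fiber of a ruling.

Let $X_m$ be the last surface, and put $t_*=t_{m+1}$. Define
$$P(t)=\pi_i^*(L_i+tK_i)\ \text{ for } t_i\le t\le t_{i+1},\qquad v(t)=P(t)^2,\qquad k(t)=K\cdot P(t).$$
Then $P(t)$ is a continuous path of nef classes. We have $v(t)>0$ for $t<t_*$, and $v(t_*)=0$ if $t_*<\infty$. On $[t_i,t_{i+1}]$, we have $v'=2k$ and $k'=K_i^2$.

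**Lemma 4.1.** (i) *If $K\cdot L>0$, then $|k(T)|<c\sqrt{v(T)}$ for some rational $T\in[0,t_*)$.*

(ii) *If $K\cdot L\le-4\sqrt{L^2}$, then $X$ has a ruling with $L^2\ge7(L\cdot f)^2$.*

*Proof.* (i) If $t_*<\infty$, then $v$ increases at first and ends at zero, so $k$ vanishes somewhere in $(0,t_*)$. If $t_*=\infty$, then $k^2/v$ tends to $K_m^2$, and $K_m^2<K^2+\rho\le c^2$.

(ii) Here $K$ is not pseudoeffective. So $t_*<\infty$, and $K_i^2\le9$ for all $i$. The function $q=k^2-9v$ has $q(0)\ge7L^2$ and $q'=2k(K_i^2-9)$. As long as $k<0$, it is nondecreasing, and so $k^2\ge7L^2$. By continuity, $k\le-\sqrt{7L^2}$ on all of $[0,t_*]$.

In particular $P(t_*)\ne0$, which excludes $X_m=\mathbf P^2$. So the program ends with a ruling, and $(L+t_*K)\cdot f=0$, that is, $L\cdot f=2t_*$. Therefore
$$L^2=v(0)-v(t_*)=-2\int_0^{t_*}k\,dt\ \ge\ (L\cdot f)\sqrt{7L^2}.\quad∎$$

**Theorem 4.2.** *There is a constant $C$, depending only on $X$, such that for every polarization $L$ and every type with $\Delta\ge\tau(L,\mu)+C$, there is an $L$-semistable sheaf of that type.*

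*Proof.* Take $C=\max(C_0,\,2\rho,\,2\chi+\rho+1)$. If $L\in\mathcal R$, use Corollary 2.11. If $K\cdot L\le-c\sqrt{L^2}$, use Lemma 4.1 (ii) and Proposition 3.4.

In the remaining case, $K\cdot L>0$. Choose $T$ as in Lemma 4.1 (i), and let $\epsilon>0$ be small and rational. The path $M(t)=P(t)+\epsilon L$, for $0\le t\le T$, lies in the ample cone, and $M(T)\in\mathcal R$. By Corollary 2.11, there is an $M(T)$-semistable sheaf of the given type.

We follow the path back to $M(0)=(1+\epsilon)L$. It consists of finitely many segments $[A,B]$, on each of which $A-B$ is a nonnegative multiple of some $\pi_i^*K_i$; the multiple is positive unless the segment is a point. Write $K=\pi_i^*K_i+E_i$. Then $E_i^2=-i\geq 1-\rho$, and $E_i\cdot P(t)=0$ along this segment. Thus (2.8) holds with $\kappa$ the projection of $E_i$ to $M(t)^\perp$, and
$$-\kappa^2=i+\frac{\epsilon^2(E_i\cdot L)^2}{M(t)^2}.$$
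Since $M(t)^2\ge\min_{[0,T]}v>0$, this is at most $\rho$ for small $\epsilon$. Proposition 2.7 with $n=\rho$ applies to each segment. ∎

## 5. Existence of stable bundles

For an $L$-semistable sheaf $W$, we have no bound on $\mathrm{Ext}^2(W,W)$ that is independent of $L$. We therefore deform $W$ only in directions preserving its Harder–Narasimhan flag for the fixed divisor $H$.

**Proposition 5.1.** *For $r\geq 2$, there is an integer $k_0=k_0(X,H,r)$ with the following property. Let $L$ be any polarization, and let $W$ be an $(L,H)$-semistable sheaf of type $(r,c_1,c_2)$. Then $\mathcal M_L(r;c_1,c_2+k)\ne\emptyset$ for all $k\ge k_0$.*

The proof occupies the next three subsections. Replacing $W$ by $W^{**}$, we assume that $W$ is locally free.

### 5.1. Choice of points and directions

Let $0=W_0\subset\dots\subset W_m=W$ be the Harder–Narasimhan filtration for $H$, with factors $G_i$. Let $X^\circ$ be the open set where all the $G_i$ are locally free. Let $\mathfrak g\subset\mathcal End(W)$ consist of the endomorphisms which preserve the $W_i$ and have trace zero on each $G_i$. This subsheaf is saturated, hence locally free.

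On $X^\circ$, the bundle $\mathfrak g^*$ is filtered by the sheaves $\mathrm{ad}(G_i)$ and $\mathcal Hom(G_i,G_j)$ with $i<j$. These are $H$-semistable of slope at most zero. By Serre duality and the Le Potier–Simpson estimate [7, §3.3],
$$h^2(X,\mathfrak g)=h^0(X,\mathfrak g^*\otimes K)\le b\tag{5.2}$$
for an integer $b=b(X,H,r)$.

A *direction* is a pair $(x,\eta)$, where $x\in X^\circ$ and $\eta\in\mathfrak g(x)$ has rank one. Note that $\eta^2=0$. The elements of rank one span $\mathfrak g(x)$, and the only subspaces of $W(x)$ invariant under $\mathfrak g(x)$ are the $W_i(x)$.

Evaluation on $\eta$ is a linear form on $H^0(\mathfrak g^*\otimes K)$. It defines, up to a scalar, a class $[x,\eta]\in H^2(X,\mathfrak g)$. These classes span $H^2(X,\mathfrak g)$, even when $x$ is required to avoid a finite set.

Next, for $0<s<r$, consider the maps
$$\omega:N\to\wedge^sW,\qquad N\in\mathrm{Pic}(X),\quad N\cdot L=s\,\mu(W)\cdot L.\tag{5.3}$$
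Since $\wedge^sW$ is $L$-semistable, the evaluation map $\bigoplus_NN\otimes\mathrm{Hom}(N,\wedge^sW)\to\wedge^sW$ is injective. So the spaces of maps (5.3), over all $s$ and $N$, have total dimension less than $2^r$.

Let $\eta$ act on $\wedge^sW(x)$ as a derivation. The condition $\eta\cdot\omega(x)=0$ is linear in $\omega$. Put $k_0=2^r+2b$. For any $k\ge k_0$, we can then choose directions $(x_j,\eta_j)$, $1\le j\le k$, at distinct points, such that:

(a) if a map (5.3) satisfies $\eta_j\cdot\omega(x_j)=0$ for all $j$, then $\eta\cdot\omega(x)=0$ for every direction $(x,\eta)$;

(b) the classes $[x_j,\eta_j]$ include two disjoint spanning sets of $H^2(X,\mathfrak g)$.

### 5.2. Construction of the deformation

Let $R=\mathbf C[[t]]$. Choose an affine neighborhood $U_j\subset X^\circ$ of $x_j$ containing none of the other points, with local coordinates $u,v$ whose only common zero is $x_j$. Choose a frame $\varepsilon_1,\dots,\varepsilon_r$ of $W$ on $U_j$ in which the flag is constant, and in which $\eta_j$ sends $\varepsilon_1$ to $\varepsilon_2$ and kills the other basis vectors. For $z_j\in tR$, put
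$$\mathcal E_j=\mathrm{coker}\big(\mathcal O\xrightarrow{(v,\,-u,\,-z_j)}\mathcal O^{\oplus3}\big),\qquad\mathcal V_j=\mathcal E_j\oplus\mathcal O\varepsilon_3\oplus\dots\oplus\mathcal O\varepsilon_r\tag{5.4}$$
on $U_j\times\mathrm{Spec}\,R$. The sheaf $\mathcal E_j$ is $R$-flat, with special fiber $I_{x_j}\varepsilon_1\oplus\mathcal O\varepsilon_2$. If $z_j\ne0$, it is locally free away from the closed point $(x_j,0)$, where it has depth two.

Away from $x_j$, the sheaf $\mathcal V_j$ is obtained by gluing the trivial deformations of $W$ on $\{u\ne0\}$ and $\{v\ne0\}$ by the matrix
$$1+\frac{z_j}{uv}\,\eta_j.\tag{5.5}$$
So (5.5) defines a torsor $\mathcal T_j$ on $U_j-\{x_j\}$ under the sheaf of groups $\exp(t\mathfrak g[[t]])$.

**Lemma 5.6.** *There are nonzero $z_1,\dots,z_k\in tR$ for which the $\mathcal T_j$ are the restrictions of one formal torsor on $X-\{x_1,\dots,x_k\}$.*

*Proof.* Suppose that the torsor and its identifications with the $\mathcal T_j$ are given modulo $t^\ell$. Consider the liftings modulo $t^{\ell+1}$ for which these identifications lift near each $x_j$. Locally on $X$, such liftings exist and are isomorphic. Their sheaf of automorphisms is $\mathfrak g$, because sections of $\mathfrak g$ extend across points. So the obstruction to a global lifting lies in $H^2(X,\mathfrak g)$. Since $U_j$ is affine, an identification which lifts near $x_j$ lifts on all of $U_j-\{x_j\}$.

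Adding $a_jt^\ell$ to $z_j$ changes the obstruction by $\pm a_j$ times the image of $\eta_j/uv$ under
$$H^1(U_j-\{x_j\},\mathfrak g)=H^2_{x_j}(\mathfrak g)\to H^2(X,\mathfrak g).$$
By the residue description of Serre duality, this image is $[x_j,\eta_j]$, suitably scaled.

For $\ell=1$, the obstruction vanishes when all $z_j$ are zero. So the linear coefficients $a_j$ need only satisfy $\sum a_j[x_j,\eta_j]=0$. By (b), each class lies in the span of the others, so there is a solution with all $a_j\ne0$. For $\ell>1$, (b) allows us to cancel the obstruction by choosing the coefficients of $t^\ell$. ∎

Twist $W$ by this torsor and glue in the sheaves $\mathcal V_j$. By Grothendieck's existence theorem, we obtain an $R$-flat coherent sheaf $\mathcal V$ on $X\times\mathrm{Spec}\,R$. Its determinant is constant, and its special fiber is a subsheaf of colength $k$ in $W$. Its geometric generic fiber $V$ is locally free of type $(r,c_1,c_2+k)$.

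### 5.3. Stability of the generic fiber

**Lemma 5.7.** *The bundle $V$ is $L$-stable.*

*Proof.* Suppose that $U\subset V$ has rank $s$ with $0<s<r$, and that $\mu(U)\cdot L\ge\mu(V)\cdot L$. After adjoining a root of $t$, we may assume that $U$ is defined over the fraction field of $R$. Extend $\det U$ to a line bundle $\mathcal N$ on $X\times\mathrm{Spec}\,R$.

After multiplication by a power of $t$, the Plücker map extends to a map $\mathcal N\to\wedge^s\mathcal V$ away from the points $(x_j,0)$, which is nonzero on the special fiber. Its restriction gives a nonzero, generically decomposable map $\omega:N\to\wedge^sW$. This factors through $\det\bar U$ for a saturated subsheaf $\bar U\subset W$ of rank $s$. Since $W$ is $L$-semistable,
$$N\cdot L=s\,\mu(\bar U)\cdot L=s\,\mu(W)\cdot L.$$
In particular, $\omega$ is of the form (5.3).

Near $(x_j,0)$, consider the components of the Plücker map in the summand $\mathcal E_j\otimes\wedge^{s-1}\mathcal O^{\oplus(r-2)}$. They are sections of $\mathcal E_j$ on a punctured neighborhood, and they extend because $\mathcal E_j$ has depth two. So their restrictions to $t=0$ lie in $I_{x_j}\varepsilon_1\oplus\mathcal O\varepsilon_2$. Thus the coefficient of $\varepsilon_1\wedge\varepsilon_J$ in $\omega$ vanishes at $x_j$ for every $J\subset\{3,\dots,r\}$ with $|J|=s-1$. This says that $\eta_j\cdot\omega(x_j)=0$.

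By (a), the subspace $\bar U(x)$ is $\mathfrak g(x)$-invariant for general $x$. Hence $\bar U=W_i$ for some $0<i<m$, and $\mu(\bar U)\cdot H>\mu(W)\cdot H$. This contradicts the $(L,H)$-semistability of $W$. ∎

The scheme $\mathcal M_L(r;c_1,c_2+k)$ is of finite type over $\mathbf C$ and has a point over an extension field. So it is nonempty, and Proposition 5.1 is proved. We can now finish the proof of the first main result.

*Proof of Theorem 1.2.* Part (i) is Proposition 3.2, and part (ii) is Theorem 4.2.

For (iii), let $c_2'$ be the least integer for which the type $(r,c_1,c_2')$ has discriminant at least $\tau(L,\mu)+C+1$. By (1.1), for small rational $\epsilon>0$,
$$\tau(L+\epsilon H,\mu)\le\tau(L,\mu)\cdot\frac{(L+\epsilon H)^2}{L^2}\le\tau(L,\mu)+1.$$
We may also assume that $L+\epsilon H$ is interior to the first piece of $[L,L+H]$ in Lemma 2.6. By Theorem 4.2, there is an $(L+\epsilon H)$-semistable sheaf $W$ of type $(r,c_1,c_2')$. It is $L$-semistable as well, and hence $(L,H)$-semistable. Proposition 5.1 gives (iii) with $C_r=C+2+k_0/r$. ∎

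## 6. Bundles which are stable for every polarization

We first show that a sheaf which is strictly semistable for some ample class can be broken into $H$-semistable pieces without increasing the total discriminant.

**Lemma 6.1.** *Let $V$ have rank $r$ and be semistable for a real ample class $M$. Then $V$ has a filtration with torsion-free $H$-semistable factors $G_j$, of ranks $r_j$, such that*
$$\sum r_j\Delta(G_j)\le r\Delta(V).\tag{6.2}$$
*If $V$ is not $M$-stable, we may take all $r_j<r$.*

*Proof.* We use induction on $r$. Suppose first that $V$ is not $M$-stable. Choose a proper saturated subsheaf $U$ of the same $M$-slope. Then $U$ and $V/U$ are $M$-semistable, and they satisfy (6.2) by (2.1) and the Hodge index theorem. Apply the induction hypothesis to both.

Now let $V$ be $M$-stable. If it is $H$-semistable, take the trivial filtration. Otherwise, by Lemma 2.3, it is strictly semistable at some point of $[M,H]$, and the first case applies there. ∎

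From now on, fix a nonzero $\sigma\in H^0(X,K)$, with divisor $D$. A flat family $\mathcal F$ of sheaves over a smooth variety $T$ defines the two-form of Mukai and Tyurin [7, Ch. 10]:
$$\sigma_{\mathcal F}(a,b)=\int_X\mathrm{Tr}\big(\mathrm{ks}(a)\circ\mathrm{ks}(b)\big)\wedge\sigma,$$
where $\mathrm{ks}$ is the Kodaira–Spencer map. Its rank at $t\in T$ is at most $\dim\mathrm{Ext}^1(\mathcal F_t,\mathcal F_t)$. By additivity of the trace, it is additive in exact sequences of flat families. We use it in the manner of Mumford's theorem on zero-cycles.

*Proof of Theorem 1.4.* We may rescale $H$ to be very ample. Since $\mathrm{Pic}(X)/r\,\mathrm{Pic}(X)$ is finite, we may fix $c_1$. The constants $b_i$ below do not depend on $c_2$.

By the theorems of Gieseker and Li [4] and O'Grady [11] (see [7, Ch. 9]), for large $\Delta$ the moduli space of $H$-Gieseker-semistable sheaves of type $(r,c_1,c_2)$ is irreducible of dimension $2r^2\Delta-(r^2-1)\chi$. Its general point is a slope-stable bundle $V$ with $h^2(X,\mathrm{ad}(V))=0$.

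At such a point, the kernel of the two-form is the kernel of
$$\sigma:H^1(\mathrm{ad}(V))\to H^1(\mathrm{ad}(V)\otimes K),$$
which is a quotient of $H^0(D,\mathrm{ad}(V)\otimes K|_D)$. Fix one $H$-stable bundle $V_0$ of rank $r$ and determinant $c_1$. For large $c_2$, the moduli space contains subsheaves of $V_0$ which agree with $V_0$ near $D$. By semicontinuity, the kernel at a general point has dimension at most $h^0(D,\mathrm{ad}(V_0)\otimes K|_D)$. So the two-form has generic rank at least $2r^2\Delta-b_1$.

Suppose that a bundle $V\in\mathcal M_H(r;c_1,c_2)$ is not $L$-stable for some ample $L$. Then it is strictly semistable at a point of $[H,L]$. So it has a filtration as in Lemma 6.1, with all $r_j\le r-1$. The bundles equipped with such a filtration are parametrized by countably many smooth irreducible varieties $T$, over which the factors form flat families $\mathcal G_j$. It suffices to show that no $T$ dominates $\mathcal M_H(r;c_1,c_2)$.

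The factors $G_j$ are $H$-semistable of rank less than $r$. So the dimensions of $\mathrm{Hom}(G_j,G_j)$ and $\mathrm{Hom}(G_j,G_j\otimes K)$ are bounded, by the Le Potier–Simpson estimate. By (2.2),
$$\dim\mathrm{Ext}^1(G_j,G_j)\le2r_j^2\Delta(G_j)+b_2.$$
If $T$ were dominant, its map to the moduli space would be generically smooth. At a general point of $T$, using $\Delta(G_j)\geq 0$ and (6.2), we would get
$$2r^2\Delta-b_1\le\mathrm{rank}\Big(\sum_j\sigma_{\mathcal G_j}\Big)\le\sum_j2r_j^2\Delta(G_j)+rb_2\le2r(r-1)\Delta+rb_2.$$
This fails as soon as $2r\Delta>b_1+rb_2$.

Finally, stability is an open condition. So for each $L$, a dense open subset of $\mathcal M_H(r;c_1,c_2)$ is also open in $\mathcal M_L(r;c_1,c_2)$. This proves the last assertion. ∎

*Remark 6.3.* For $p_g>0$, Theorem 1.4 makes the whole of Theorem 1.1 in [8] independent of the polarization, including the vanishing of $h^2(X,\mathrm{ad}(V))$. For $p_g=0$ we have proved less: the bundles in Theorem 1.2 (iii) may depend on $L$, and we do not claim that they are unobstructed. We do not know whether Theorem 1.4 holds on every surface under the divisibility condition of Corollary 1.3.
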